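\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{propo}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Imm}{Im}

\title{The middle Betti numbers of a random intersection of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

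\begin{document}

\begin{abstract}
Let $X\subset\RP^{n-1}$ be the common zero set of $k\geq2$ independent Weyl distributed quadratic forms, and let $b(X)$ be the sum of its Betti numbers. We prove that there is a constant $a_k>0$ such that
$$\lim_{n\to\infty}\frac{b(X)-n}{n^{(k-1)/2}}=a_k\qquad\text{in $L^p$, for every $p<\infty$.}$$
This proves a conjecture of Lerario and Lundberg in a stronger form. The excess homology is spread over the degrees according to a Gaussian law of mean $n/2$ and variance $\pi^{-2}\log n$. As an application, a random determinantal plane curve of degree $n$ has asymptotically $a_3n/2$ components.
\end{abstract}

\maketitle

\section{Introduction}

Let $q_1,\ldots,q_k$ be real quadratic forms in $n$ variables and let $X\subset\RP^{n-1}$ be their common zero set. We write $b_i(X)$ for its Betti numbers and $b(X)$ for their sum; all cohomology has $\Z_2$ coefficients. For generic forms the topology of the complex zero set depends only on $n$ and $k$. For fixed $k\geq2$ its total Betti number has order $n^{k-1}$, and by Smith's inequality this number bounds $b(X)$ (see \cite{LeC} for bounds without genericity). The topology of $X$ does depend on the forms, and one may ask what it typically is. We take the $q_i$ independent and Weyl (or Kostlan) distributed, which means that their matrices $Q_i$ belong to the Gaussian Orthogonal Ensemble. We fix $k$ and let $n\to\infty$.

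The expected Euler characteristic of $X$ is given by a formula of B\"urgisser \cite{Bu}. For the total Betti number, Lerario \cite{Le} proved that
\begin{equation}\label{old}
\lim_{n\to\infty}\frac{\E b(X)}{n}=1\qquad\text{for }k=1,2.
\end{equation}
Lerario and Lundberg \cite{LL} improved this for $k=2$ to
$$\E b(X)=n+\tfrac{2}{\sqrt\pi}\,n^{1/2}+O(n^\eps)\qquad\text{for every }\eps>0.$$
For general $k$ they showed that $\E b_i(X)\to1$ when $|i-n/2|\geq n^\eps$. They conjectured that the remaining, middle, Betti numbers contribute $\Theta(n^{(k-1)/2})$, the square root of the complex order of growth. This would parallel the theorem of Gayet and Welschinger \cite{GW} for fixed dimension and large degree. To our knowledge, neither the upper nor the lower bound was known for any $k\geq3$.

We prove the conjecture, show that there is an asymptotic constant and a law of large numbers, and determine how the middle homology is distributed. Let $\gamma$ be the standard Gaussian measure on $\R$ and let $\sigma=\pi^{-1}\sqrt{\log n}$.

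\begin{teo}\label{main}
For every $k\geq2$ there is a constant $0<a_k<\infty$ such that, in $L^p$ for every $p<\infty$,
\begin{equation}\label{lln}
\lim_{n\to\infty}\frac{b(X)-n}{n^{(k-1)/2}}=a_k.
\end{equation}
More precisely, for every bounded continuous $\psi:\R\to\R$, in the same sense,
\begin{equation}\label{profile}
\lim_{n\to\infty}\frac1{n^{(k-1)/2}}\sum_{i=0}^{n-k-1}\big(b_i(X)-1\big)\,\psi\Big(\frac{i-n/2}{\sigma}\Big)=a_k\int\psi\,d\gamma.
\end{equation}
\end{teo}

In particular \eqref{old} fails for all $k\geq3$: the limit is $1+a_3>1$ for three quadrics, and it is infinite for four or more.

As in \cite{Le,LL}, we pass from $X$ to the linear system $\omega Q=\sum\omega_iQ_i$, following \cite{AL}. The eigenvalues of $\omega Q$ near zero move by one spacing when $\omega$ moves by $n^{-1/2}$. We therefore cut the $(k-1)$-dimensional space of directions into boxes of this size, and show that $b(X)-n$ is nearly a sum of contributions of the boxes. The main difficulty is to control one contribution uniformly in $n$, since its definition involves all $n$ eigenvalues. We eliminate the large ones by Schur complements taken at a sequence of scales, using the cancellation between positive and negative eigenvalues.

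The general plan (localization, stability, and a barrier for the lower bound) is that of Nazarov and Sodin \cite{NS}. Bounding Betti numbers through a stable approximation of low degree is an idea used by Diatta and Lerario \cite{DL}. Decorrelation of eigenvalues and eigenvectors in families of random matrices is studied, in much finer form than we need, in \cite{CES,Ko}.

Section 2 contains the facts on random matrices and Section 3 the deterministic topology. Section 4 studies one box, and Section 5 shows that distant boxes are asymptotically uncorrelated. Theorem \ref{main} is proved in Section 6. In the Appendix we count the components of a random determinantal curve, a problem also posed in \cite{LL}.

\section{Random quadratic forms and their eigenvalues}

Throughout, $d=k-1\geq1$ and $n$ is large. A GOE matrix is symmetric of order $n$, with independent centered Gaussian entries of variance $2$ on the diagonal and $1$ above it. We normalize the $Q_i$ in this way, which does not change $X$. Orthonormal vectors $\omega$ then give independent GOE matrices $\omega Q$. We use $\|\cdot\|$, $\|\cdot\|_\HS$ and $\|\cdot\|_p$ for the operator, Hilbert--Schmidt and $L^p$ norms. Constants $C,c>0$ do not depend on $n$.

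For a symmetric matrix $A$, let $m(A)$ be the number of its nonnegative eigenvalues and let $\xi(A)=(m(A)-n/2)/\sigma$. Let $\NN(I)$ be the number of eigenvalues of $\sqrt nA$ in an interval $I$, and let $\Pi_T(A)$ be the spectral projection of $\sqrt nA$ for $[-T,T]$. The following facts are standard.

\begin{lemma}\label{counts}
Let $A$ be a GOE matrix.
\begin{enumerate}
\item[(a)] $\E\NN(I)\leq C|I|$ and $\|\NN(I)-\E\NN(I)\|_p\leq C_p(1+|I|)^{1/2}$.
\item[(b)] If $I\subset[-n,n]$, then $\E\NN(I)\geq c|I|-C$ and $\Var\NN(I)\leq C\log(2+|I|)$.
\item[(c)] $\|\xi(A)\|_p\leq C_p$, and the law of $\xi(A)$ converges to $\gamma$.
\item[(d)] The spectrum of $\sqrt nA$ converges in law to the $\mathrm{Sine}_1$ process of intensity $1/\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first bound in (a) see \cite[Theorem 1]{APSSS}, and for (d) see \cite{Me}. Let $\NN'$ be the counting function of the GUE in the same scale. By \cite{FR} and interlacing, $2\NN'(I)$ can be coupled to a sum of two independent copies of $\NN(I)$ with bounded difference \cite[Section 2]{OR}. So the means of $\NN$ and $\NN'$ differ by $O(1)$, and by Jensen's inequality it suffices to bound the centered moments of $\NN'$.

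The variable $\NN'(I)$ is a sum of independent Bernoulli variables \cite{HKPV}. Its centered $L^p$ norm is thus at most $C_p(1+\Var\NN'(I))^{1/2}$, and its variance is at most its mean. This gives (a). The asymptotics $\Var\NN'([0,\infty))\sim\sigma^2/2$ of \cite{Gu} and the central limit theorem of \cite[Section 2]{OR} give (c).

The rescaled Hermite kernel $\mathcal K$ satisfies $\mathcal K(x,x)\geq c$ for $|x|\leq n$. For such $x$, the Christoffel--Darboux formula and the bulk bounds on Hermite functions give $|\mathcal K(x,y)|\leq C/(1+|x-y|)$ for $|y|\leq3n/2$, and $\int_{|y|>3n/2}\mathcal K(x,y)^2dy\leq C/n$. Since $\Var\NN'(I)=\int_I\int_{\R\setminus I}\mathcal K^2$, we get (b).
\end{proof}

Two GOE matrices have \emph{correlation} $\theta$ if $A'=\theta A+\sqrt{1-\theta^2}\,G$, with $G$ a GOE matrix independent of $A$. We write $U_\theta f(A)=\E[f(A')\,|\,A]$. The operator $U_\theta$ multiplies the Hermite component of degree $r$ by $\theta^r$.

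\begin{lemma}\label{overlap}
Fix $\theta_0<1$ and $\eps>0$, and let $A,A'$ have correlation $\theta$ with $|\theta|\leq\theta_0$. For $T\geq1$ and $n^\eps\leq T'\leq n$,
$$\E\tr\big(\Pi_T(A)\Pi_{T'}(A')\big)\leq\frac{CTT'}n,\qquad \E\tr\big(\Pi_T(A)(1+\sqrt n|A'|)^{-1}\big)\leq \frac{CT}{n^{9/10}}.$$
\end{lemma}

\begin{proof}
Condition on $A$ and let $v$ be a unit eigenvector of $A$. Let $B$ be the compression of $A'$ to $v^\perp$, and $y$ the component of $A'v$ in $v^\perp$. Then $y$ is centered Gaussian with covariance $1-\theta^2$ times the identity, and it is independent of $B$. Put $\eta=T'/\sqrt n$ and let $\Pi$ be the spectral projection of $B$ for $[-\eta,\eta]$. Schur's formula gives
$$\langle v,\Pi_{T'}(A')v\rangle\leq2\eta\Imm\langle v,(A'-\mathrm i\eta)^{-1}v\rangle\leq\frac{2\eta}{\Imm\langle y,(B-\mathrm i\eta)^{-1}y\rangle}\leq\frac{4\eta^2}{|\Pi y|^2}.$$
If $\Pi$ has rank $r\geq cT'$, the expectation of the last term over $y$ is $4\eta^2/((1-\theta^2)(r-2))\leq CT'/n$. By interlacing and Lemma \ref{counts}, the rank is smaller than $cT'$ with probability $O(n^{-10})$. Summing over the eigenvectors in the range of $\Pi_T(A)$ proves the first bound. The second follows from
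$$(1+\sqrt n|A'|)^{-1}\leq\Pi_{n^{1/10}}(A')+\sum_{T'}\frac2{T'}\Pi_{T'}(A')+\frac2n,$$
where $T'$ runs over the powers of $2$ in $[n^{1/10},n]$.
\end{proof}

We call $\Phi(A)$ a \emph{local statistic} if it is a bounded function, not depending on $n$, of the eigenvalues of $\sqrt nA$ in a fixed bounded interval, and is continuous on configurations with any given number of points. Let $\bar\Phi$ be its mean under $\mathrm{Sine}_1$. Let $C^1_b$ be the space of bounded $C^1$ functions on $\R$ with bounded derivative.

\begin{propo}\label{noise}
Let $\Phi$ be a local statistic, $\psi\in C^1_b$ and $0\leq\theta<1$. Then
$$\E[\Phi\,\psi(\xi)]\to\bar\Phi\int\psi\,d\gamma\qquad\text{and}\qquad\Var U_\theta(\Phi\,\psi(\xi))\to0.$$
\end{propo}

\begin{proof}
Fix $0<\eps<1/4$ and put $T=n^\eps$, $\tau=T/n$, $\theta_1=\sqrt{1-\tau}$.

We use fixed energy universality \cite[Theorem 2.2]{LSY}. Let $V$ be deterministic, of polynomially bounded norm, with Stieltjes transform $s_V$. Assume $c\leq\Imm s_V(x+\mathrm i\eta)\leq C$ for $|x|\leq n^{-\eps}$ and $n^{-1+\eps/2}\leq\eta\leq10$. The theorem says that the correlation functions at $0$ of $V+\sqrt{\tau/n}\,G$, rescaled by the density of the free convolution, converge to those of the GOE.

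Take $V=\theta_1A/\sqrt n$. By the local semicircle law \cite{EYY}, with probability tending to one $s_V$ is uniformly $o(1)$-close to the semicircle transform in the above region. Hence the hypothesis holds. Moreover the equation $s=s_V(\mathrm i0+\tau s)$ of the free convolution has the solution $s=\mathrm i+o(1)$, so the density at $0$ tends to $1/\pi$. Since $\mathrm{Sine}_1$ is determined by its correlation functions,
\begin{equation}\label{refresh}
U_{\theta_1}\Phi\to\bar\Phi\qquad\text{in }L^2.
\end{equation}

Next we smooth the index. Let $f$ be $0$ on $(-\infty,-T]$, $1$ on $[T,\infty)$ and affine in between, and let $\xi_T=(\tr f(\sqrt nA)-n/2)/\sigma$. Then
$$\sigma(\xi-\xi_T)=\frac1{2T}\int_0^T\big(\NN([0,x))-\NN([-x,0))\big)\,dx.$$
The integrand has mean zero by symmetry, so Lemma \ref{counts}(b) gives $\|\xi-\xi_T\|_2\leq C\sqrt\eps+o(1)$, with $C$ independent of $\eps$. Also $\nabla\xi_T=\sqrt n\,\Pi_T/(2T\sigma)$. If $A'$ has correlation $\theta_1$ with $A$, the Hermite expansion gives
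$$\|\xi_T(A')-\xi_T(A)\|_2^2\leq C\tau\,\E\|\nabla\xi_T\|_\HS^2\leq C/\sigma^2.$$
Together with \eqref{refresh}, these bounds yield
\begin{equation}\label{split}
\|U_{\theta_1}(\Phi\,\psi(\xi))-\bar\Phi\,\psi(\xi_T)\|_2\leq C\sqrt\eps+o(1).
\end{equation}
Taking expectations and letting $\eps\to0$ proves the first claim.

For the second, apply the contraction $U_{\theta_2}$, $\theta_2=\theta/\theta_1$, to \eqref{split}. It remains to show that $\Var U_{\theta_2}\psi(\xi_T)\to0$. For symmetric matrices, $-B\leq B'\leq B$ implies $\|B'\|_\HS\leq\|B\|_\HS$. As $\nabla\xi_T$ is positive semidefinite, the Gaussian Poincar\'e inequality gives
$$\Var U_{\theta_2}\psi(\xi_T)\leq C\,\E\|U_{\theta_2}(\psi'(\xi_T)\nabla\xi_T)\|^2_\HS\leq\frac{Cn}{T^2\sigma^2}\E\|U_{\theta_2}\Pi_T\|_\HS^2.$$
The last expectation equals $\E\tr(\Pi_T(A)\Pi_T(A'))$ for a pair of correlation $\theta_2^2$. By Lemma \ref{overlap} it is $O(T^2/n)$, so the variance is $O(\sigma^{-2})$.
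\end{proof}

\section{The cohomology of a family of quadrics}

A \emph{family} on a compact semialgebraic set $K$, with $\dim K\leq d$, is a continuous semialgebraic map $H$ from $K$ to the real symmetric matrices of some order $r$. We set
$$Y_K=Y_K(H)=\{(u,[x])\in K\times\RP^{r-1}:\langle x,H(u)x\rangle\geq0\}.$$
Let $\nu_K$ and $\mu_K$ be the minimum and maximum of $m(H(u))$ on $K$, and let $z$ be the generator of $\Hh^1(\RP^{r-1})$. The fibre of $Y_K$ over $u$ retracts to a projective subspace, and its cohomology is $\Z_2[z]/(z^{m(H(u))})$. The Leray spectral sequence of $Y_K\to K$ therefore has
\begin{equation}\label{leray}
E_2^{a,j}=\Hh^a(\Omega^{j+1}),\qquad\Omega^j=\{u\in K:m(H(u))\geq j\}.
\end{equation}
This is a version for closed sets of the sequence in \cite{AL}. Applying the Leray sequence also to the pair $(K\times\RP^{r-1},Y_K)$, we get
\begin{equation}\label{range}
\begin{aligned}
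&\Hh^i(Y_K)=0&&\text{for }i\geq\mu_K+d,\\
&\Hh^i(K\times\RP^{r-1})\xrightarrow{\ \sim\ }\Hh^i(Y_K)&&\text{for }i\leq\nu_K-2.
\end{aligned}
\end{equation}
Similarly, an inclusion of compact semialgebraic sets over $K$ is an isomorphism in cohomology if it is one on each fibre.

A \emph{box} is a product of $d$ compact intervals, some of which may be points. Its \emph{corner} $o$ is the vertex with the smallest coordinates. For a family on a box $K$ we define
$$e_i(K)=\dim\Hh^i(Y_K,Y_o)=b_i(Y_K)-b_i(Y_o),\qquad e(K)=\sum_ie_i(K).$$
The second equality holds because $\Hh^*(Y_o)$ is generated by $z$. We write $e(H)$ when the box is fixed and the family varies.

\begin{lemma}\label{top}
Let $H$ be a family on a box $K$.
\begin{enumerate}
\item[(a)] If a hyperplane $u_a=\mathrm{const}$ cuts $K$ into boxes $K_1,K_2$ with intersection $K_0$, then $\sum_i|e_i(K)-e_i(K_1)-e_i(K_2)|\leq2e(K_0)$.
\item[(b)] Write $H$ in $2\times2$ block form and suppose that $H_{11}$ is invertible on $K$. Let $S=H_{00}-H_{01}H_{11}^{-1}H_{10}$ be the Schur complement. Then $H(u)$ is congruent, continuously in $u$, to the direct sum of $S(u)$ and a constant diagonal matrix with entries $\pm1$. Moreover $e(H)=e(S)$.
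\item[(c)] If the entries of $H$ are polynomials of degree at most $s\geq1$, then $e(H)\leq(2rs)^C$, where $C$ depends only on $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K_1$ contain the corner of $K$. Then $K_2$ and $K_0$ have the same corner $o'$. The Mayer--Vietoris sequence relative to $Y_{o'}$ gives
$$|b_i(Y_K)-b_i(Y_{K_1})-e_i(K_2)|\leq e_i(K_0)+e_{i-1}(K_0),$$
and $b_i(Y_K)-b_i(Y_{K_1})=e_i(K)-e_i(K_1)$.

(b) Completing the square gives $S\oplus H_{11}$. The positive and negative eigenbundles of $H_{11}$ are trivial over $K$, which proves the first claim. The set $Y_K(S\oplus(-1))$ deformation retracts to $Y_K(S)$. The set $Y_K(S\oplus1)$ contains
$$Y'=\{(u,[x:y]):\langle x,S(u)x\rangle\geq0\},$$
and the inclusion is an isomorphism in cohomology on each fibre. The section $K\times\{[0:1]\}$ is a retract of $Y'$, and its complement is a line bundle over $Y_K(S)$. The Thom isomorphism gives $b_i(Y')=b_i(K)+b_{i-1}(Y_K(S))$, and the same holds over the corner. Hence $e_i(S\oplus1)=e_{i-1}(S)$.

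(c) By Descartes' rule, each $\Omega^j$ is determined by the signs of the coefficients of the characteristic polynomial. These are $r$ polynomials of degree at most $rs$ in $d$ variables. So $\Omega^j$ has a triangulation with at most $(2rs)^C$ simplices \cite[Chapter 5]{BPR}. Now use \eqref{leray}.
\end{proof}

We say that $H$ is \emph{$\delta$-stable} if the restriction map
$$\Hh^*(Y_K(H+\delta),Y_o(H+\delta))\to\Hh^*(Y_K(H-\delta),Y_o(H-\delta))$$
has rank $e(H)$. If $H$ is $\delta$-stable and has Schur complement $S$, then for every family $S'$,
\begin{equation}\label{semi}
\sup_K\|S'-S\|\leq\delta\quad\Longrightarrow\quad e(H)\leq e(S').
\end{equation}
Indeed, $H'=H+((S'-S)\oplus0)$ has Schur complement $S'$ and satisfies $H-\delta\leq H'\leq H+\delta$. The restriction map thus factors through a space of dimension $e(H')=e(S')$.

We return to $X$, and consider the family $\omega Q$ on the topological sphere $\Sp=\partial[-1,1]^k$. Its $2k$ facets are boxes. Put $Y=Y_\Sp$, $\mu=\mu_\Sp$, $\nu=\nu_\Sp$ and
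$$\Delta=1+\mu-\nu+\sum_Le(L),$$
where $L$ runs over the faces of $\Sp$ of dimension less than $d$.

\begin{propo}\label{global}
With $F$ running over the facets of $\Sp$,
$$\sum_{i\in\Z}\Big|b_i(X)-\mathbf 1_{\{0\leq i<n-k\}}-\sum_Fe_{i+d}(F)\Big|\leq C\Delta.$$
\end{propo}

\begin{proof}
The fibre of $Y\to\RP^{n-1}$ is all of $\Sp$ over points of $X$, and a disc over the other points. The Leray sequence of this map is an exact sequence
\begin{equation}\label{gysin}
\cdots\to\Hh^{i+d}(\RP^{n-1})\to\Hh^{i+d}(Y)\to\Hh^i(X)\to\Hh^{i+d+1}(\RP^{n-1})\to\cdots.
\end{equation}
Suppose that $i\geq\mu$ or $i\leq\nu-d-3$. Then \eqref{range} and \eqref{gysin} give $b_i(X)=\mathbf 1_{\{0\leq i<n-k\}}$ and $e_{i+d}(F)=0$, so the term of index $i$ vanishes.

There remain at most $\mu-\nu+d+2$ values of $i$. For these we use $|b_i(X)-b_{i+d}(Y)|\leq1$. Repeated use of the Mayer--Vietoris sequence gives
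$$\Big|b_l(Y)-\sum_Fb_l(Y_F)\Big|\leq C\sum_L\sum_{l-C\leq l'\leq l}b_{l'}(Y_L).$$
For every face $L$, facets included, $b_l(Y_L)-e_l(L)\in\{0,1\}$. Summing over the remaining values of $i$ proves the claim.
\end{proof}

\section{The case of one small box}

The families on the $2k$ facets have the same law. So we work on $F=[-1,1]^d$, with
$$Q(t)=Q_k+\sum_{a=1}^dt_aQ_a.$$
Fix $R\geq1$. A box $K\subset F$ is \emph{small} if its sides satisfy $\ell_a\leq R/\sqrt n$. In this section and the next, constants may depend on $R$ but not on the box.

Let $t$ be the corner of $K$, $\rho=(1+|t|^2)^{1/2}$ and $A=Q(t)/\rho$. Complete $(t,1)/\rho$ to an orthonormal basis depending continuously on $t$. This gives independent GOE matrices $A,G_1,\ldots,G_d$ such that
$$Q_a=\frac{t_a}\rho A+\sum_bO_{ab}G_b,\qquad OO^T=1-\frac{tt^T}{\rho^2}\geq\frac1k.$$
We parametrize $K$ by $u\in[0,1]^d$ and rescale the family, which does not change $e_i(K)$:
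\begin{equation}\label{model}
H(u)=\frac{\sqrt n}\rho\,Q(t_1+\ell_1u_1,\ldots,t_d+\ell_du_d)=D+G(u)+\RR(u).
\end{equation}
Here
$$D=\sqrt nA,\quad G(u)=\sum_{a,b}u_a\kappa_{ab}G_b,\quad\kappa_{ab}=\frac{\sqrt n\,\ell_aO_{ab}}\rho,\quad\RR(u)=\sum_a\frac{\ell_at_au_a}{\rho^2}D,$$
and the $\kappa_{ab}$ are bounded.

\begin{lemma}\label{stable}
The family $H$ is $\delta$-stable with probability at least $1-C\delta$.
\end{lemma}

\begin{proof}
Let $f(t,[x])=\langle x,Q(t)x\rangle/|x|^2$ on $K\times\RP^{n-1}$; in this proof $t$ varies and $\rho=\rho(t)$. Suppose that for no open face $L$ of $K$ does $f|_{L\times\RP^{n-1}}$ have a critical value in $[-\eta,\eta]$, where $\eta=\delta\sqrt{k/n}$. Then there is a vector field tangent to all faces on which $df=1$ in $\{|f|\leq\eta\}$. Its flow shows that $H$ is $\delta$-stable. We bound the expected number of such critical points by the Kac--Rice formula \cite[Chapter 6]{AW}.

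Let $\dim L=j$. By invariance we may compute at the last basis vector $x$. Write $f=\rho\lambda$, so that $\lambda$ has the density $g$ of a centered Gaussian of variance $2$. The gradient in $x$ is twice the off-diagonal part of the last column of $Q(t)$, and it has density $(8\pi\rho^2)^{-(n-1)/2}$ at zero. The gradient in $t$ consists of $j$ of the entries $(Q_a)_{nn}$. It is independent of the gradient in $x$ and has bounded density given $\lambda$. Given $\lambda$ and the vanishing of both gradients, the Hessian is
$$2\begin{pmatrix}\rho(A_{n-1}-\lambda)&\Gamma\\ \Gamma^T&0\end{pmatrix}.$$
Here $A_r$ denotes a GOE matrix of order $r$, and $\Gamma$ is an independent $(n-1)\times j$ centered Gaussian matrix whose entries have variance at most $1$. Up to sign, the determinant of the block matrix is $\det(\Gamma^T\Gamma)$ times the determinant of the compression of $\rho(A_{n-1}-\lambda)$ to the orthogonal complement of the columns of $\Gamma$. Also $\E\det(\Gamma^T\Gamma)\leq n^j$.

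Set $v_n=\Vol(\RP^{n-1})(2\pi)^{-(n-1)/2}$. The expected number of critical points with $|\lambda|\leq\eta$ is therefore at most
$$C\Vol(L)\,n^j\,v_n\int_{-\eta}^\eta g(\lambda)\,\E|\det(A_{n-1-j}-\lambda)|\,d\lambda.$$
The same formula in the case of a single matrix shows that $v_{n-j}$ times this integral is the expected number of eigenvalues of $A_{n-j}$ in $[-\eta,\eta]$. This is $O(\delta)$ by Lemma \ref{counts}(a). Finally $v_n/v_{n-j}=O(n^{-j/2})$ and $\Vol(L)=O(n^{-j/2})$.
\end{proof}

We now eliminate the large eigenvalues $D_l$ of $D$. We work in an eigenbasis of $D$; given $A$, the $G_b$ are still independent GOE matrices in this basis. Let
$$W=1+|D|,\qquad\hat B=W^{-1/2}BW^{-1/2},$$
where $B$ is any matrix acting on a span of eigenvectors. Let $M_j=2^{2^j}$, and let $J$ be the least index with $M_J\geq n$. For $j<J$ let $P_j$ be the span of the eigenvectors with $|D_l|\leq M_j$, and let $P_J=\R^n$. We write $B|P_j$ for the compression of $B$ to $P_j$, and $\DD$ for the complex polydisc $\{|u_a|\leq3\}$.

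For $j<J$ split $P_{j+1}=P_j\oplus P_j'$ and label the two blocks $0$ and $1$. With $M=M_j$, let $\mathcal A_j$ be the event that $\dim P_j\leq M^2$ and that, for all $u\in\DD$,
\begin{equation}\label{good}
\|\hat G_{01}\|\leq M^{1/100},\qquad\|\hat G_{11}\|\leq M^{-1/5},\qquad\|\hat G_{01}\hat D_{11}^{-1}\hat G_{10}\|\leq M^{-1/5},
\end{equation}
where $G=G(u)$. Let $\GG_j=\bigcap_{j\leq i<J}\mathcal A_i$. This event does not involve the blocks $G_b|P_j$.

\begin{lemma}\label{prob}
For every $p$ we have $\PP(\GG_j)\geq1-C_pM_j^{-p}$.
\end{lemma}

\begin{proof}
It suffices to prove the same bound for $\mathcal A_j$. The condition on $\dim P_j$ is covered by Lemma \ref{counts}(a). Set
$$s_1=\sum_{P_{j+1}}(1+|D_l|)^{-1},\qquad s_2=\sum_{P_j'}D_l^{-2},\qquad s_3=\sum_{P_j'}D_l^{-1}.$$
Lemma \ref{counts}(a), applied to dyadic intervals, gives $\|s_1\|_p\leq C_p\log M$ and $\|s_2\|_p\leq C_p/M$. When $j=J-1$ we also use that the eigenvalues with $|D_l|>M^2\geq n$ contribute at most $1$ to $s_1$.

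For $s_3$, let $h(x)$ be the number of eigenvalues of $P_j'$ in $[0,x]$ minus the number in $[-x,0]$. By symmetry $\E h(x)=0$, hence $\|h(x)\|_p\leq C_p\sqrt x$. Since $s_3=\int_M^\infty h(x)x^{-2}dx$, we get $\|s_3\|_p\leq C_pM^{-1/2}$.

Wick's formula gives, for all $b,b'$,
\begin{gather*}
\E\big[\|\hat G_{b,01}\|_\HS^2\,\big|\,A\big]\leq s_1^2,\qquad\E\big[\tr\hat G_{b,11}^4\,\big|\,A\big]\leq Cs_1^2s_2,\\
\E\big[\|\hat G_{b,01}\hat D_{11}^{-1}\hat G_{b',10}\|_\HS^2\,\big|\,A\big]\leq Cs_1^2(s_2+s_3^2).
\end{gather*}
For the second bound, every pairing forces two of the four indices to coincide. For the third, note that $\sum_{r\in P_j'}(G_b)_{lr}(G_{b'})_{l'r}/D_r$ has mean $\delta_{bb'}\delta_{ll'}s_3$ and variance at most $2s_2$.

Given $A$, the three quantities are nonnegative polynomials of degree at most four in Gaussian variables. By hypercontractivity their conditional $L^p$ norms are at most $C_p$ times their conditional means. The suprema over $\DD$ of the three norms in \eqref{good} thus have $L^p$ norms at most
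$$C_p\log M,\qquad C_pM^{-1/4}\sqrt{\log M},\qquad C_pM^{-1/2}\log M.$$
As $p$ is arbitrary, Markov's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{schur}
There is $j_0$ such that the following holds on $\mathcal A_j$, for $j_0\leq j<J$ and $u\in\DD$. Let $B$ be a complex symmetric matrix on $P_{j+1}$ with $\|\hat B\|\leq M_{j+1}^{-1/8}$. Then the Schur complement of $(D+G(u))|P_{j+1}+B$ on $P_j$ exists and equals $(D+G(u))|P_j+B'$, where
$$\|\hat B'\|\leq\tfrac12M_j^{-1/8}.$$
The map $\hat B\mapsto\hat B'$ is Lipschitz with constant $M_j^{1/25}$.
\end{lemma}

\begin{proof}
Write $M=M_j$, so that $\|\hat B\|\leq M^{-1/4}$. Since $\|\hat D_{11}^{-1}\|\leq2$, for large $M$ the matrix $\Sigma=(\hat D+\hat G+\hat B)_{11}$ is invertible, with $\Sigma^{-1}=\hat D_{11}^{-1}+O(M^{-1/5})$. We have
$$\hat B'=\hat B_{00}-(\hat G+\hat B)_{01}\Sigma^{-1}(\hat G+\hat B)_{10}.$$
By \eqref{good},
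$$\|\hat B'\|\leq C\big(M^{-1/5}+M^{1/100-1/4}+M^{2/100-1/5}\big)\leq CM^{-9/50}.$$
The differential of $\hat B\mapsto\hat B'$ is $\dot B\mapsto V^T\dot BV$, where $V$ is the block column with entries $1$ and $-\Sigma^{-1}(\hat G+\hat B)_{10}$. Its norm is at most $CM^{1/50}$. Both claims follow for large $M$.
\end{proof}

We call a perturbation $\RR(u)$ \emph{admissible} if it is affine in $u$, with real symmetric coefficients, and $\|\hat\RR(u)\|\leq n^{-1/4}$ on $\DD$. The perturbation in \eqref{model} is admissible, since it has $\|\hat\RR\|=O(n^{-1/2})$. Note that $n^{-1/4}\leq M_J^{-1/8}$. So we may iterate Lemma \ref{schur} downwards from $J$. On $\GG_j$, for every admissible $\RR$, the family $D+G+\RR$ has a Schur complement on $P_j$ of the form
\begin{equation}\label{reduced}
S_j(u)=(D+G(u))|P_j+\RR_j(u),\qquad\|\hat\RR_j(u)\|\leq\tfrac12M_j^{-1/8},
\end{equation}
with $\RR_j$ holomorphic on $\DD$. Below we enlarge $j_0$ when needed.

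\begin{propo}\label{moments}
For every small box $K$ and every $p$,
$$\|e(K)\|_p\leq C_p\qquad\text{and}\qquad\|\mu_K-\nu_K\|_p\leq C_p.$$
\end{propo}

\begin{proof}
Let $j_0\leq j<J$ and $M=M_j$. On $\GG_j$, Lemma \ref{top}(b) gives $\mu_K-\nu_K\leq\dim P_j\leq M^2$. Also $\|\RR_j\|\leq1+M$ on $\DD$. By Cauchy's estimates, the Taylor polynomial of $S_j$ of degree $M$ is within $2^{-M}$ of $S_j$ on $[0,1]^d$. If $H$ is $2^{-M}$-stable, then \eqref{semi} and Lemma \ref{top}(c) give $e(K)\leq M^C$. Lemmas \ref{stable} and \ref{prob} now show that, with $C$ independent of $p$,
$$\PP\{e(K)+\mu_K-\nu_K>M_j^C\}\leq C_pM_j^{-p}\qquad\text{for all }p.$$
For $j=J$ this event is empty, by Lemma \ref{top}(c) applied to $H$. Since $M_{j+1}=M_j^2$, all moments are bounded.
\end{proof}

Next we show that $e(K)$ is essentially a function of a bounded number of variables. For a family $\Theta$ on $[0,1]^d$ and $r>0$, let $e^r(\Theta)$ be the minimum of $e(S)$ over all families $S$ with $\sup\|S-\Theta\|\leq r$. Let
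$$\Theta_j(u)=(\hat D+\hat G(u))|P_{j+5}.$$

\begin{propo}\label{finite}
Let $j_0\leq j<J-5$ and $M=M_j$. On $\GG_j$, for every admissible $\RR$ such that $D+G+\RR$ is $M^{-1}$-stable,
$$e(D+G+\RR)=e^r(\Theta_j)\qquad\text{for all }r\in[\tfrac12M^{-4},M^{-4}].$$
\end{propo}

\begin{proof}
We have $M_{j+5}^{-1/8}=M^{-4}$. By \eqref{reduced}, the family $\hat S_{j+5}$ is within $r$ of $\Theta_j$. Hence $e^r(\Theta_j)\leq e(\hat S_{j+5})=e(D+G+\RR)$.

Conversely, let $\hat S$ be any family within $r$ of $\Theta_j$. Lemma \ref{schur} applies five times to both $S$ and $S_{j+5}$, and the product of the five Lipschitz constants is $M^{31/25}$. So $S$ has a Schur complement $S'$ on $P_j$ with
$$\|S'-S_j\|\leq(1+M)\cdot M^{31/25}\cdot2M^{-4}\leq M^{-1}.$$
By \eqref{semi}, $e(D+G+\RR)\leq e(S')=e(\hat S)$.
\end{proof}

For $\Lambda>0$ and $M=M_j$, define
$$\varphi(\Theta)=2M^4\int_{M^{-4}/2}^{M^{-4}}\min\{e^r(\Theta),\Lambda\}\,dr.$$
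This function is bounded and invariant under orthogonal conjugation. It is Lipschitz for the supremum norm, because $e^{r+s}(\Theta)\leq e^r(\Theta')$ whenever $\sup\|\Theta-\Theta'\|\leq s$. By Proposition \ref{finite} and Lemmas \ref{stable} and \ref{prob}, we have $\varphi(\Theta_j)=\min\{e(K),\Lambda\}$ outside an event of probability $C/M$. Given $\eta>0$, Proposition \ref{moments} lets us choose first $\Lambda$ and then $j$ so that, for all large $n$,
\begin{equation}\label{approx}
\|e(K)-\varphi(\Theta_j)\|_2\leq\eta.
\end{equation}

The last result of this section produces homology inside a box.

\begin{propo}\label{barrier}
Let $K\subset F$ be a cube of side $2/\sqrt n$. With probability at least $c>0$, some power $z^h$ vanishes on $Y_{\partial K}$ but not on $Y_K$.
\end{propo}

\begin{proof}
We use \eqref{model} with $t$ the center of $K$, $\ell_a=1/\sqrt n$ and $u\in[-1,1]^d$. Choose $\delta>0$ small, and then $j$ large, so that $M=M_j$ satisfies $(1+\delta^{-1})M^{-1/8}\leq1/4$ and the following event has probability at least $1/2$:
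\begin{itemize}
\item $\GG_j$ holds;
\item $D$ has no eigenvalue in $[-\delta,\delta]$;
\item $D$ has at least $d+1$ eigenvalues in $(\delta,M]$.
\end{itemize}
This is possible by Lemmas \ref{counts} and \ref{prob}. Let $D_0,\ldots,D_d$ be such eigenvalues, with unit eigenvectors $v_0,\ldots,v_d$.

Condition on $A$ and on all entries of the $G_b$ outside the blocks $G_b|P_j$. These blocks have bounded size, and $(\kappa_{ab})$ has bounded inverse. So with conditional probability bounded below, for every $a=1,\ldots,d$,
$$\Big\|\sum_b\kappa_{ab}\,G_b|P_j-2\sqrt{D_0D_a}\,(v_0v_a^T+v_av_0^T)\Big\|\leq\frac\delta{4d}.$$
In that case, by \eqref{reduced}, $|D|^{-1/2}S_j(u)|D|^{-1/2}$ is within $1/2$ of
$$\operatorname{sign}(D)|P_j+2\sum_au_a(v_0v_a^T+v_av_0^T).$$
Two eigenvalues of this matrix are $1\pm2|u|$, and the others are $\pm1$. Let $V$ be the span of the positive eigenvectors of $D$ in $P_j$ other than $v_0$. Then $S_j(u)$ is positive definite on $V$ for all $u$. It has $\dim V+1$ nonnegative eigenvalues at $u=0$, and $\dim V$ on the boundary, where $|u|\geq1$.

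By Lemma \ref{top}(b), after a continuous congruence the same statements hold for $H$ and a larger fixed subspace $V'$. A congruence does not change the class $z$. Let $h=\dim V'$. The inclusion $\partial K\times\mathrm P(V')\subset Y_{\partial K}$ is an isomorphism in cohomology on each fibre, so $z^h=0$ on $Y_{\partial K}$. On the fibre over the center, $z^h\neq0$.
\end{proof}

\section{The case of two small boxes}

Let $K,K'\subset F$ be cubes of side $\ell$, depending on $n$. Assume that $\sqrt n\,\ell$ has a positive limit and that the corners converge to points $t\neq t'$. Primes will denote the objects attached to $K'$. For $\psi\in C_b^1$ put
$$Z=e(K)\,\psi(\xi(A)),\qquad Z'=e(K')\,\psi(\xi(A')).$$
Both are bounded in every $L^p$, by Proposition \ref{moments}.

\begin{propo}\label{two}
There is a number $\alpha$, depending only on $k$, $t$ and $\lim\sqrt n\,\ell$, such that $\E Z\to\alpha\int\psi\,d\gamma$. Moreover $\Cov(Z,Z')\to0$.
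\end{propo}

\begin{proof}
Fix $\eta>0$ and take $\varphi$ and $j$ as in \eqref{approx}. Write
$$Z_0=\E[Z\,|\,A],\qquad Z_0'=\E[Z'\,|\,A'],\qquad Z^\varphi=\varphi(\Theta_j)\psi(\xi(A)).$$

\emph{Step 1: the conditional expectations.} The coefficients $\kappa_{ab}$ converge and $\varphi$ is Lipschitz. Hence $\E[\varphi(\Theta_j)\,|\,A]$ is within $o(1)$ in $L^2$ of a local statistic $\Phi$, obtained by replacing the $\kappa_{ab}$ with their limits. Thus
$$\|Z_0-\Phi\,\psi(\xi)\|_2\leq C\eta+o(1).$$
Apply Proposition \ref{noise} and let $\eta\to0$. The case $\psi=1$ shows that the numbers $\bar\Phi$ converge to a limit $\alpha$, and the first claim follows. We also get $\Var U_\theta Z_0\to0$ for every $0\leq\theta<1$.

The vectors $(t,1)$ and $(t',1)$ are not proportional. So the correlation of $A$ and $A'$ is bounded in absolute value by some $\theta<1$, and the Hermite expansion gives
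$$|\Cov(Z_0,Z_0')|^2\leq\Var(U_\theta Z_0)\Var(Z_0')\to0.$$
It remains to show that $\E ZZ'=\E Z_0Z_0'+o(1)$.

\emph{Step 2: resampling.} Let $\Pi=\Pi_{M_{j+5}}(A)$. Keep $A$, and replace each block $\Pi G_b\Pi$ with an independent copy. This defines new matrices $\tilde Q_1,\ldots,\tilde Q_k$ with the same joint law as the $Q_i$. Given $A$, they are independent of $Z^\varphi$. Let $\tilde Z'$ be $Z'$ computed from the $\tilde Q_i$. We claim that $\tilde Z'-Z'\to0$ in $L^2$.

Each difference $B=\tilde Q_i-Q_i$ satisfies $B=\Pi B\Pi$, and its rank and norm are bounded in probability. With $W'=1+\sqrt n|A'|$, Lemma \ref{overlap} shows that
$$\sqrt n\,\|W'^{-1/2}BW'^{-1/2}\|\leq\sqrt n\,\|B\|\tr(\Pi W'^{-1})$$
is of order at most $n^{-2/5}$ in probability. With probability tending to one, the old and the new family on $K'$ are therefore both of the form $D'+G'(u)+\RR(u)$, with the \emph{same} $D'$ and $G'$ and with admissible perturbations $\RR$.

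The two families have the same law. So for any fixed $i\geq j_0$, each of them is $M_i^{-1}$-stable with probability at least $1-C/M_i$. By Proposition \ref{finite}, they have the same $e$ outside an event of probability $C/M_i+o(1)$. Since $i$ is arbitrary, this probability tends to zero. Also $m(A')$ changes by at most the rank of $\Pi$, while $\sigma\to\infty$. Hence $\tilde Z'-Z'\to0$ in probability, and by the moment bounds in $L^2$.

Writing $Z_0^\varphi=\E[Z^\varphi\,|\,A]$, we obtain
$$\E Z^\varphi Z'+o(1)=\E Z^\varphi\tilde Z'=\E Z_0^\varphi\tilde Z'=\E Z_0^\varphi Z'.$$
Letting $\eta\to0$ gives $\E ZZ'=\E Z_0Z'+o(1)$.

\emph{Step 3: exchanging the boxes.} Let $Z^\circ$ be defined like $Z$, but with the $G_b$ in \eqref{model} replaced by fresh GOE matrices independent of everything else. Then $\E Z_0Z'=\E Z^\circ Z'$. Repeat Step 2 with the boxes exchanged: resample the central blocks of the $G_b'$ in the eigenbasis of $A'$, leaving the fresh matrices untouched. This changes $A$ by a matrix of the same type as $B$. The family defining $Z^\circ$ keeps its law and, with probability tending to one, changes only in its admissible perturbation. As before, $Z^\circ$ changes by $o(1)$ in $L^2$, and
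$$\E Z^\circ Z'=\E Z^\circ Z_0'+o(1)=\E Z_0Z_0'+o(1).\qedhere$$
\end{proof}

\section{The case of the intersection of $k$ quadrics}

We first bound the terms that come from cuts and faces. In the next lemma the constants depend only on $k$ and $p$.

\begin{lemma}\label{errors}
Every box $K\subset F$ with sides $\ell_a$ satisfies
$$\|e(K)\|_p\leq C_p\prod_{a=1}^d(1+\sqrt n\,\ell_a).$$
Moreover $\|\mu-\nu\|_p\leq C_pn^{1/4}$ and $\|\Delta\|_p=o(n^{d/2})$.
\end{lemma}

\begin{proof}
Subdivide $K$ by a grid of mesh at most $1/\sqrt n$. By repeated use of Lemma \ref{top}(a), $e(K)$ is at most $C$ times the sum of $e$ over the grid cells of all dimensions. Proposition \ref{moments}, with $R=1$, gives the first bound.

Cover $\Sp$ by $O(n^{d/2})$ such cells. On each of them, $\max|m(\omega Q)-n/2|$ has $L^q$ norm at most $C_q\sqrt{\log n}$, by Lemma \ref{counts}(c) and Proposition \ref{moments}. So $\|\mu-\nu\|_q\leq C_qn^{d/(2q)}\sqrt{\log n}$, and we take $q\geq p$ large. Finally, the faces in the definition of $\Delta$ contribute $O(n^{(d-1)/2})$.
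\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Almost surely $X$ is empty or smooth of dimension $n-k-1$, so \eqref{lln} is the case $\psi=1$ of \eqref{profile}. By Proposition \ref{global} and Lemma \ref{errors}, the left side of \eqref{profile} is bounded in every $L^p$. It is thus enough to prove convergence in probability.

Assume first that $\psi\in C_b^1$, and set
$$e^\psi(K)=\sum_ie_i(K)\,\psi\Big(\frac{i-d-n/2}\sigma\Big).$$
By the same two results, the sum in \eqref{profile} equals $\sum_Fe^\psi(F)+o(n^{d/2})$ in $L^2$. So we consider one facet $F$.

Fix $R\geq1$ and let $N=\lceil\sqrt n/R\rceil$. Cut $F$ into $N$ slabs along the first coordinate, cut each slab along the second coordinate, and so on, until we reach $N^d$ cubes of side $2/N$. At stage $a$ there are fewer than $N^a$ cuts. Each has $a-1$ sides of length $2/N$, one of length $0$, and $d-a$ of length $2$. Lemmas \ref{top}(a) and \ref{errors} give, for $n\geq R^2$,
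\begin{equation}\label{cut}
\Big\|e^\psi(F)-\sum_Ke^\psi(K)\Big\|_2\leq C\sum_{a=1}^dN^aR^{a-1}n^{(d-a)/2}\leq\frac{Cn^{d/2}}R,
\end{equation}
where $K$ runs over the cubes and $C$ does not depend on $R$.

Let $Z_K=e(K)\psi(\xi(A))$ be the variable of Section 5 attached to $K$. By \eqref{range},
$$|e^\psi(K)-Z_K|\leq C\,e(K)(\mu_K-\nu_K+1)/\sigma.$$
By Proposition \ref{moments} this tends to zero in $L^2$, uniformly in $K$. If $K(t)$ denotes the cube containing $t$, then
$$n^{-d/2}\sum_KZ_K=\Big(\frac N{2\sqrt n}\Big)^d\int_FZ_{K(t)}\,dt.$$
Apply Proposition \ref{two} and dominated convergence to the mean and the variance of this integral. We find that the expression converges in $L^2$ to $a(R)\int\psi\,d\gamma$, for a finite constant $a(R)$ not depending on $\psi$. By \eqref{cut},
$$\limsup_{n\to\infty}\Big\|n^{-d/2}e^\psi(F)-a(R)\int\psi\,d\gamma\Big\|_2\leq\frac CR.$$
Taking $\psi=1$ shows that $|a(R)-a(R')|\leq C/R+C/R'$. So $a(R)$ has a limit $a$ as $R\to\infty$, and \eqref{profile} holds for $\psi\in C^1_b$ with $a_k=2ka$.

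Consider the random signed measures $n^{-d/2}\sum_i(b_i(X)-1)\delta_{(i-n/2)/\sigma}$. By Proposition \ref{global} their negative parts have mass at most $C\Delta n^{-d/2}$, which tends to zero. Convergence against $C_b^1$ functions therefore implies weak convergence in probability. This gives \eqref{profile} for all bounded continuous $\psi$.

It remains to show that $a>0$. Place in $F$ a collection of $\lfloor\sqrt n\rfloor^d$ cubes of side $2/\sqrt n$ with disjoint interiors. Suppose that the event of Proposition \ref{barrier} holds for such a cube $K$. Then $z^h$ lifts to
$$\Hh^h(Y_K,Y_{\partial K})\simeq\Hh^h(Y_F,Y_{F\setminus\operatorname{int}K}).$$
This gives a class in $\Hh^h(Y_F,Y_o)$, where $o$ is the corner of $F$. The class is nonzero over $K$ and zero over every other cube. Classes coming from different cubes are thus linearly independent, and $\E e(F)\geq c\lfloor\sqrt n\rfloor^d$.
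\end{proof}

\begin{remark}
Comparison with \cite{LL} gives $a_2=2/\sqrt\pi$. For $k\geq3$ the proof defines $a_k$ only as a limit, as happens for the constant in \cite{NS}, and we do not compute it. Formula \eqref{profile} describes sums of Betti numbers over windows of degrees of length proportional to $\sqrt{\log n}$. We do not prove the corresponding asymptotics for a single $b_i$.
\end{remark}

\section*{Appendix: the spectral curve of three quadrics}

For $k=3$ the singular members of the linear system form the determinantal curve
$$\mathcal C=\{[\omega]\in\RP^2:\det(\omega_1Q_1+\omega_2Q_2+\omega_3Q_3)=0\},$$
of degree $n$. The link between its topology and that of $X$ is known \cite{Le3}; we include the short argument that we need.

\begin{coro}
In $L^p$ for every $p<\infty$,
$$\lim_{n\to\infty}\frac{b_0(\mathcal C)}n=\frac{a_3}2>0.$$
\end{coro}

\begin{proof}
Symmetric matrices of corank at least two have codimension three. So almost surely $\mathcal C$ is smooth, and along each circle of its preimage in $\Sp$ exactly one eigenvalue changes sign. Let $s$ be the number of these circles. Each oval of $\mathcal C$ lifts to two circles and there is at most one other component, so $s=2b_0(\mathcal C)+O(1)$.

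For $\nu<j\leq\mu$, the set $\Omega^j$ is a proper compact subsurface of the $2$-sphere. Its total Betti number equals the number of its boundary circles, and each of the $s$ circles lies in the boundary of exactly one $\Omega^j$. The page $E_2$ in \eqref{leray} therefore has dimension $2\nu+s$. The only differentials are the maps $\Hh^0(\Omega^{j+1})\to\Hh^2(\Omega^j)$. For $j>\nu$ the target vanishes, and for $j<\nu$ the source is spanned by the global class $z^j$. Hence $b(Y)=2\nu+s+O(1)$.

By \eqref{gysin}, $b(X)=b(Y)+n-2r$, where $r$ is the rank of $\Hh^*(\RP^{n-1})\to\Hh^*(Y)$. We have $r\geq\mu$ by restriction to a fibre, and $r\leq\mu+2$ by \eqref{range}. Thus
$$b(X)=n+2b_0(\mathcal C)+O(\mu-\nu+1).$$
Theorem \ref{main} and Lemma \ref{errors} conclude the proof.
\end{proof}

\end{document}
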